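\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bD}{\bar D}
\newcommand{\bo}{\bar\omega}

\begin{document}

\begin{center}
{\Large\bf The Soft Dilaton at String Loops:\\[1mm] What Is Universal and What Is Not}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the emission of a soft dilaton from a closed string world-sheet of any genus, through first order in the soft momentum. A single formula covers the integrands of the bosonic, heterotic and type II strings, for even spin structures and Neveu-Schwarz hard states of any mass. The soft operator acts on the hard integrand continued away from momentum conservation with the Arakelov Green function. We then show that, beyond tree level, this continuation contains information missing from the hard amplitude. In the heterotic string on a circle we exhibit two processes with identical tree and one-loop amplitudes whose dilaton emission amplitudes differ at first order in the soft momentum. The subsubleading dilaton theorem therefore has no universal on-shell extension to loops.
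\end{abstract}

\section{Introduction}

A soft theorem expresses the emission of a low energy massless particle through the amplitude for the same process without emission. For photons and gravitons such relations follow from gauge invariance \cite{Low,Weinberg,CS}. In the absence of infrared divergences the graviton theorem holds at all loops through order $q$ in the soft momentum. Its only model dependent term is fixed by two- and three-point functions \cite{Sen,LS}.

Two scalars called dilaton obey similar relations, reviewed in Ref.~\cite{Review}. For the Nambu-Goldstone boson of broken conformal invariance, Ward identities give the dilatation generator at order $q^0$ and the special conformal generator at order $q$ \cite{DMMN}. For the dilaton of closed string theory the order $q^0$ has long been known \cite{Ademollo,Shapiro,Hata}. The order $q$ was obtained on the sphere by Di Vecchia, Marotta and Mojaza. It again contains the special conformal generator, and for massless hard states it is the same in all closed string theories \cite{DMM1,DMM2}. Higuchi and Kawai extended the tree level analysis to general hard vertex operators \cite{HK}.

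Much less is known at loop level. For $n$ tachyons of the bosonic string in $d$ non-compact dimensions, Refs.~\cite{Loop1,Loop2} found at genus $h$
\begin{equation}
M^{(h)}_{n;\phi}=\frac{\kappa_d}{\sqrt{d-2}}\Big[2+h(d-2)+\sum_{i=1}^n\Big(-\frac{m^2}{k_i\cdot q}\,e^{q\cdot\partial_{k_i}}-k_i\cdot\partial_{k_i}+q\cdot K_i\Big)\Big]M_n^{(h)}+\cO(q^2),
\label{known}
\end{equation}
where $K_i$ generates special conformal transformations and $M_n^{(h)}$ is written with the Arakelov Green function. Whether this behaviour is universal, that is, valid for other string theories and other hard states, is posed as an open problem in Ref.~\cite{Review}.

In this paper we answer the question in two parts. The first is positive. The \emph{integrand} obeys one soft formula, Eq.~\eqref{main}, at every genus and every mass level in the bosonic, heterotic and type II strings. In the supersymmetric theories we take Neveu-Schwarz hard states and even spin structures. The second part is negative. For $h\geq1$ the right-hand side of this formula is not determined by the physical $n$-point amplitude, and no other choice of soft operator can repair this. The counterexample is Eq.~\eqref{number}.

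The derivation uses two ideas from earlier work: the rewriting of the soft vertex that localizes it at the hard punctures, introduced on the sphere in Ref.~\cite{HK}, and the Arakelov normalization of Ref.~\cite{Loop2}. The fact that conformal generators do not commute with the kinematic constraints was analysed at tree level in Ref.~\cite{LMP}.

Section~\ref{prelude} sets up the world-sheet notation, and its subsection derives the soft formula. Section~\ref{loops} computes how the formula depends on the continuation of the hard amplitude, and its subsection gives the counterexample. Section~\ref{disc} comments on the results and on their limits.

\section{World-sheet prelude}
\label{prelude}

We consider closed strings on $\mathbb{R}^{1,d-1}$ times an arbitrary compact conformal field theory. The metric is mostly plus and $\alpha'=2$. Each side of the world-sheet is either bosonic or supersymmetric. In a local coordinate $U=(u,\theta;\bar u,\bar\theta)$ we set $D=\partial_\theta+\theta\partial_u$ on a supersymmetric side, and $D=\partial_u$ on a bosonic side, where $\theta$ is absent. We define $\omega=D\log u$, use bars for the other side, and normalize the measure by
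\begin{equation}
\int_{|u|<1}|u|^{2\lambda}\,\omega\bo=\frac1\lambda\,.
\end{equation}
For Grassmann even functions $A,B$, all three theories then obey the same rules:
\begin{equation}
\begin{gathered}
D\bD(AB)=A\,D\bD B+B\,D\bD A+DA\,\bD B+DB\,\bD A,\\
\int DA\,\bD B=\int DB\,\bD A=-\int A\,D\bD B .
\end{gathered}
\label{rules}
\end{equation}
For a Laurent series $\Phi$, $\Res\,\Phi$ denotes the coefficient of $\omega\bo$. It vanishes on total derivatives, so one can integrate by parts under $\Res$ as well.

We take Neveu-Schwarz punctures and an even spin structure, away from the locus where Dirac zero modes appear. The propagator is $\langle X^\mu(Z)X^\nu(Z')\rangle=-\eta^{\mu\nu}G(Z,Z')$, with $G$ symmetric \cite{DP}. It can be chosen so that, for $Z\neq Z'$,
\begin{equation}
D\bD G=-\rho(Z),\qquad D\bD'G\big|_{Z'\to Z}=h\,\rho(Z),\qquad \int\rho=1,\qquad\int\rho(Z)\,G(Z,Z')=0 .
\label{green}
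\end{equation}
For $h\geq1$ the second equation defines $\rho$. It is bilinear in the (super) abelian differentials, and the Riemann bilinear relations give the third equation. The first and last equations are arranged by a shift $G\to G+\gamma(Z)+\gamma(Z')$, which does not affect correlators that conserve momentum. This is the Arakelov normalization \cite{Arakelov}. For $h=0$ any smooth $\rho$ of unit integral can be used.

We next fix the coordinate around a puncture at $U=0$. Call a power series \emph{mixed} if it vanishes when either $(u,\theta)$ or $(\bar u,\bar\theta)$ is set to zero. There is a unique mixed $\varphi$ with $D\bD\varphi=\rho$, and
\begin{equation}
G(U,U')=\log|u-u'-\theta\theta'|^2+H(U,U')-\varphi(U)-\varphi(U'),
\end{equation}
where $H$ is regular and is annihilated by $D\bD$ in each argument. A change of coordinate adds to $H(U,U)$ the logarithm of its Jacobian, which is an arbitrary holomorphic plus antiholomorphic function. We use this freedom to make $H(U,U)$ mixed. Equation~\eqref{green} gives $D\bD[H(U,U)]=2h\rho$, and so
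\begin{equation}
H(U,U)=2h\,\varphi(U).
\label{diag}
\end{equation}

The dependence of any hard vertex operator on $X$ is a finite combination of Taylor coefficients, in the parameters $a_{i,m}$ and $\bar a_{i,m}$, of the normal ordered exponential $\exp(i\mathcal{J}_i\cdot X(Z_i))$, where
\begin{equation}
\mathcal{J}_i=k_i+\sum_{m\geq1}\big(a_{i,m}D_i^m+\bar a_{i,m}\bD_i^m\big).
\end{equation}
Each parameter has the statistics of the derivative it multiplies. The correlator of $n$ such exponentials is
\begin{equation}
\cI=\exp\Big[\sum_{i<j}\mathcal{J}_i\cdot\mathcal{J}_j\,G(Z_i,Z_j)+\frac12\sum_i\mathcal{J}_i\cdot\mathcal{J}_i'\,H(U,U')\big|_{U=U'=0}\Big].
\label{I}
\end{equation}
The string integrand is obtained from these Taylor coefficients by multiplying with ghost, determinant and internal factors, which do not depend on $k_i$ or on the parameters. Equation~\eqref{I} makes sense for arbitrary $k_i$. We call it, and its integral $M_n^{(h)}$ over moduli space, the \emph{Arakelov continuation}. For physical states with $\sum_ik_i=0$ it is the usual amplitude.

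From now on $\sum_ik_i=-q$, $q^2=0$ and $\lambda_i=k_i\cdot q\neq0$. The hard vertices generate the field
\begin{equation}
Y(Z)=\sum_i\mathcal{J}_iG(Z,Z_i),\qquad D\bD Y=q\,\rho\quad\text{for } Z\neq Z_i .
\label{Y}
\end{equation}
Near the puncture $Z_i$, dropping the label $i$,
\begin{equation}
Y=k\log|u|^2+W+q\,\varphi,\qquad W=w+f+\bar f .
\label{local}
\end{equation}
Here $w$ is constant, while $f$ and $\bar f$ are holomorphic and antiholomorphic Laurent series without constant term. The poles of $f$ are proportional to the $a_m$. By Eq.~\eqref{I}, the regular coefficients are $w=\partial\log\cI/\partial k$ and $D^mf_{\rm reg}(0)=\partial\log\cI/\partial a_m$, and likewise for $\bar f$.

Let $\hat W$ be the operator obtained from $W$ by replacing these coefficients with $\partial/\partial k$, $\partial/\partial a_m$ and $\partial/\partial\bar a_m$. It is the mode expansion of $iX$ without its logarithm. In the bosonic string, for example,
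\begin{equation}
\hat W=\frac{\partial}{\partial k}+\sum_{m\geq1}\Big[\frac{u^m}{m!}\frac{\partial}{\partial a_m}-(m-1)!\,\frac{a_m}{u^m}\Big]+\text{antiholomorphic}.
\end{equation}
Colons will mean that all derivatives stand to the right. Since $\log\cI$ is quadratic, a normal ordered function of $\hat W$ acts on $\cI$ by Wick's theorem, with
\begin{equation}
\hat W\,\cI=W\,\cI,\qquad :\!\hat W^\mu(U)\hat W^\nu(U')\!:\cI=\big[W^\mu(U)W^\nu(U')+\eta^{\mu\nu}H(U,U')\big]\cI .
\label{wick}
\end{equation}

One elementary fact will be used several times. A series has zero residue unless it contains negative powers of both $u$ and $\bar u$. Hence, for any regular series $A$,
\begin{equation}
\Res[A\,W]=0,\qquad\Res\big[A\,e^{q\cdot W}\big]=\Res\big[A\,(q\cdot f)(q\cdot\bar f)\big]+\cO(q^3).
\label{fact}
\end{equation}
The products $\omega\varphi$, $\bo\varphi$, $\omega\bo\varphi$, $D\varphi\,\bo$ and $\omega\bD\varphi$ are all regular, because $\varphi$ is mixed.

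\subsection{Soft theorem at any genus}

The integrated dilaton vertex is $\kappa_d\int\varepsilon_{\mu\nu}\,iDX^\mu\,i\bD X^\nu e^{iq\cdot X}$, with
\begin{equation}
\varepsilon_{\mu\nu}=\frac{\eta_{\mu\nu}-q_\mu\bar q_\nu-\bar q_\mu q_\nu}{\sqrt{d-2}},\qquad\bar q^2=0,\quad q\cdot\bar q=1 .
\end{equation}
Its normalization is the one that gives Weinberg's pole for a graviton. Inserting it multiplies $\cI$ by
\begin{equation}
\mathcal{S}=\kappa_d\int\big[\varepsilon_{\mu\nu}DY^\mu\bD Y^\nu+\varepsilon^\mu{}_\mu\,h\,\rho\big]e^{y},\qquad y=q\cdot Y,
\label{S}
\end{equation}
where the second term is the self-contraction of the vertex. Near $Z_i$ each Taylor coefficient of the integrand is $|u|^{2\lambda_i}$ times logarithms, poles and smooth functions. As usual, the integral is defined there by analytic continuation in $\lambda_i$. Integrations by parts then produce no boundary terms.

By Eqs.~\eqref{rules} and \eqref{Y}, $\int De^y\,\bD(\bar q\cdot Y)=-\int\rho\,e^y$, and the same holds for the other term containing $\bar q$. Moreover $DY\cdot\bD Y=\frac12D\bD(Y^2)-y\rho$. With $c=2+h(d-2)$ we obtain, exactly in $q$,
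\begin{equation}
\frac{\sqrt{d-2}}{\kappa_d}\,\mathcal{S}=\int\big[DY\cdot\bD Y+c\rho\big]e^y=\int\Big[\frac12Y^2\,D\bD e^y+(c-y)\,\rho\,e^y\Big].
\label{exact}
\end{equation}
To expand this we use, around each puncture,
\begin{equation}
\int|u|^{2\lambda}(\log|u|^2)^m\,\Phi=\Res\,\Phi\;\frac{\partial^m}{\partial\lambda^m}\frac1\lambda+(\text{terms holomorphic at }\lambda=0).
\label{polar}
\end{equation}

Consider first everything except the pole terms of Eq.~\eqref{polar}. Since $D\bD y=0$, the factor $D\bD e^y=Dy\,\bD y\,e^y$ is of order $q^2$, and the first term of Eq.~\eqref{exact} can be dropped. The second term gives $c\int\rho+(c-1)\int\rho\,y+\cO(q^2)$. The function $y$ is a sum of $G(Z,Z_i)$ and of its derivatives with respect to $Z_i$, so $\int\rho\,y=0$ by Eq.~\eqref{green}. The total is $c+\cO(q^2)$.

Now consider the pole terms at one puncture. Put $E=e^{q\cdot W}$ and $Y_0=k\log|u|^2+W$. Then $y=\lambda\log|u|^2+q\cdot W$ and $Y^2=Y_0^2+2\varphi y$. Define
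\begin{equation}
\zeta=\Res\big[\rho\,(q\cdot f)(q\cdot\bar f)\big].
\end{equation}
Using Eqs.~\eqref{fact} and \eqref{polar}, the two terms that contain $\varphi$ or $\rho$ give
\begin{equation}
\begin{aligned}
\varphi\,y\,Dy\,\bD y\,e^y&\ \to\ -\frac1\lambda\Res\big[\varphi\,Dy\,\bD y\big]+\cO(q^2)=-\frac\zeta\lambda+\cO(q^2),\\
(c-y)\,\rho\,e^y&\ \to\ \frac1\lambda\Res\big[\rho\,(c+1-q\cdot W)E\big]=(c-1)\frac\zeta\lambda+\cO(q^2).
\end{aligned}
\label{extra}
\end{equation}
In the first line the parts of $Dy$ and $\bD y$ proportional to $\omega$ and $\bo$ have no residue, and we have integrated by parts twice. The sum of the two lines is $h(d-2)\zeta/\lambda$.

The remaining term, $\frac12Y_0^2D\bD e^y$, gives
\begin{equation}
\Res\Big[\Big(\frac{k^2}{\lambda^3}-\frac{k\cdot W}{\lambda^2}+\frac{W^2}{2\lambda}\Big)(\lambda\omega+D)(\lambda\bo+\bD)E\Big].
\end{equation}
Integration by parts moves the differential operator onto the first bracket, where it acts as $A\mapsto\lambda^2\omega\bo A-\lambda(DA\,\bo+\omega\bD A)+D\bD A$. With $D\bD W=0$, $\Pi=k\omega+DW$ and $\bar\Pi=k\bo+\bD W$, the result is
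\begin{equation}
\Res\Big[E\Big(\frac{\Pi\cdot\bar\Pi}{\lambda}-\omega\bo\Big(k\cdot W-\frac\lambda2W^2\Big)-\frac12D(W^2)\,\bo-\frac12\omega\,\bD(W^2)\Big)\Big].
\label{Tfirst}
\end{equation}
Introduce the vector field
\begin{equation}
\xi^\mu(x)=x^\mu+(q\cdot x)\,x^\mu-\tfrac12x^2q^\mu .
\end{equation}
Up to total derivatives and terms of order $q^2$, both $\xi(W)\cdot DW$ and $E\,D(W^2)$ equal $(q\cdot W)D(W^2)$. Equation~\eqref{Tfirst} is therefore $T(W)+\cO(q^2)$, where
\begin{equation}
T(W)=\Res\Big[\frac{\Pi\cdot\bar\Pi\;e^{q\cdot W}}{k\cdot q}-\frac12\,\xi(W)\cdot\big(\Pi\,\bo+\omega\,\bar\Pi\big)\Big].
\label{T}
\end{equation}

It remains to compare the number $T(W)$ with the action of the operator $:\!T(\hat W)\!:$. By Eqs.~\eqref{green}, \eqref{diag} and \eqref{wick}, the contractions at coincident points are $\eta^{\mu\nu}$ times
\begin{equation}
2h\varphi\ \text{ for }\hat W\hat W,\qquad hD\varphi\ \text{ for }D\hat W\,\hat W,\qquad h\bD\varphi\ \text{ for }\hat W\,\bD\hat W,\qquad h\rho\ \text{ for }D\hat W\,\bD\hat W.
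\end{equation}
In the second term of Eq.~\eqref{T}, a contraction leaves a regular series multiplied by at most one factor $W$, $DW$ or $\bD W$. Its residue vanishes. In the first term, all contractions proportional to $q^2$ vanish, and the others add
\begin{equation}
\frac h\lambda\Res\Big[d\,\rho E+D\varphi\,(\lambda\bo+\bD)E+\big((\lambda\omega+D)E\big)\bD\varphi\Big]=h(d-2)\frac\zeta\lambda+\cO(q^2).
\end{equation}
Here each of the two derivative terms gives $-\Res[\rho E]$ after integration by parts, and the terms with $\omega$ or $\bo$ are of order $q^2$ by Eq.~\eqref{fact}. This is exactly the sum of the two lines of Eq.~\eqref{extra}. All genus dependent terms at the punctures are thus reproduced by the operator, and we have shown that
\begin{equation}
\boxed{\ \mathcal{S}\,\cI=\frac{\kappa_d}{\sqrt{d-2}}\;\Omega_h\,\cI+\cO(q^2),\qquad\Omega_h=2+h(d-2)+\sum_{i=1}^n:\!T(\hat W_i)\!:\ }
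\label{main}
\end{equation}
at every point of moduli space considered above, and for hard states of any mass level.

The operator $:\!T(\hat W_i)\!:$ knows nothing about the genus or the compactification. Its first term describes emission from the external leg. Its second term is minus the canonical generator of the space-time transformation $\delta x=\xi(x)$, acting on the $i$-th string. Since $\partial_\mu\xi_\nu+\partial_\nu\xi_\mu=2(1+q\cdot x)\eta_{\mu\nu}$, this transformation is a dilatation plus a special conformal transformation. These two generators therefore appear at every mass level.

For later use we write the operator on the lowest levels. Inserting $W=w+f+\bar f$ in Eq.~\eqref{Tfirst} gives
\begin{equation}
\begin{gathered}
:\!T\!:\ =\frac{:\!L\cdot\bar L\,e^{q\cdot\partial_k}\!:}{k\cdot q}-k\cdot\partial_k+q\cdot K+N+\bar N,\\
q\cdot K=\tfrac12(k\cdot q)\,\partial_k^2-k^\mu q^\nu\partial_{k^\mu}\partial_{k^\nu}+q_\nu\,(S+\bar S)^{\mu\nu}\partial_{k^\mu}.
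\end{gathered}
\label{low}
\end{equation}
A side without $X$ oscillators has $L=k$ and $S=N=0$, so that tachyons reproduce Eq.~\eqref{known}. For a side with a single polarization $\epsilon=a_1$ one finds $S^{\mu\nu}=\epsilon^\nu\partial_\epsilon^\mu-\epsilon^\mu\partial_\epsilon^\nu$. If that side is supersymmetric, then
\begin{equation}
L^\mu=k^\mu+\epsilon^\mu\,q\cdot\partial_\epsilon-(q\cdot\epsilon)\,\partial_\epsilon^\mu,\qquad N=0 .
\label{L}
\end{equation}
If it is bosonic, $L^\mu$ has the additional term $-k^\mu(q\cdot\epsilon)\,q\cdot\partial_\epsilon$, and $N=(q\cdot\epsilon)\,k\cdot\partial_\epsilon-k\cdot q$ for $k\cdot\epsilon=0$.

\section{Loop Amplitudes}
\label{loops}

Equation~\eqref{main} looks like a soft theorem, but it is evaluated at $\sum_ik_i=-q$ and contains derivatives transverse to the mass shell. We must ask whether its right-hand side is fixed by the physical $n$-point amplitude.

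Take massless hard states whose $X$ polarizations lie only on supersymmetric sides. The quantities
\begin{equation}
\sigma_j=\sum_{i\neq j}k_i\cdot k_j
\end{equation}
vanish in $n$-point kinematics, while $\sigma_j=-\lambda_j$ when the dilaton is emitted. Let $F$ be a regular Lorentz invariant function which depends on each polarization linearly, through the field strength $k_i\wedge\epsilon_i$. Adding $\sigma_jF$ to the hard amplitude does not change it on shell. We compute the effect of $\Omega_h$ on this term.

The pole terms in Eq.~\eqref{low} do not contribute. Indeed $k^2=k\cdot\epsilon=0$, and $k\cdot\partial_\epsilon$ acting at momentum $k+q$ produces the field strength $q\wedge k$. So $L\cdot\bar L$ is effectively of order $q^2$, and $\sigma_j$ supplies one more power of $q$.

The dilatation gives $-2\sigma_jF-\sigma_j\sum_ik_i\cdot\partial_{k_i}F$.

In $q\cdot K_i$ only the terms with exactly one derivative on $\sigma_j$ survive at order $q$. With $b_i=\partial\sigma_j/\partial k_i$ they are
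\begin{equation}
\sum_i\big[b_{i\mu}q_\nu J_i^{\mu\nu}-(q\cdot b_i)\,k_i\cdot\partial_{k_i}\big]F,\qquad J^{\mu\nu}=k^\nu\partial_k^\mu-k^\mu\partial_k^\nu+(S+\bar S)^{\mu\nu}.
\label{cross}
\end{equation}
We have $b_i=k_j-2\delta_{ij}k_j+\cO(q)$. The part $-2\delta_{ij}k_j$ drops out, because gauge invariance gives $k_{j\mu}q_\nu J_j^{\mu\nu}F=\lambda_j\,k_j\cdot\partial_{k_j}F$. Lorentz invariance gives $\sum_iJ_iF=0$. Equation~\eqref{cross} thus equals $\sigma_j\sum_ik_i\cdot\partial_{k_i}F$, and it cancels the second dilatation term. Adding the constant $2+h(d-2)$, we find
\begin{equation}
\Omega_h\,(\sigma_jF)=h(d-2)\,\sigma_jF+\cO(q^2).
\label{ambig}
\end{equation}

On the sphere such a change of continuation has no effect. At every $h\geq1$ it changes the order $q$ of the result. This does not yet exclude a soft theorem, since the Arakelov continuation might be computable from the on-shell amplitude, or a different operator might exist. The following example excludes both possibilities.

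\subsection{Soft-dilaton behaviour in the heterotic string}

Consider the $E_8\times E_8$ heterotic string on a circle of radius $R$ without Wilson lines, so that $d=9$. In this subsection the bosonic side is the holomorphic one. We use three massless vectors, associated with unit normalized currents on that side. The vectors $a$ and $a'$ are Cartan gauge bosons of the first and of the second $E_8$, and $b$ belongs to the current of the circle. We compare the two processes
\begin{equation}
(a,a,b,b)\qquad\text{and}\qquad(b,b,a,a),
\end{equation}
with the same momenta $k_1,\dots,k_4$ and polarizations $\epsilon_1,\dots,\epsilon_4$. On the sphere both current correlators equal $z_{12}^{-2}z_{34}^{-2}$, so the tree amplitudes coincide.

On the torus $\rho$ is the flat measure and
\begin{equation}
G(z)=\log\Big|\frac{\theta_1(z)}{\eta}\Big|^2-\frac{2\pi}{\tau_2}(\mathrm{Im}\,z)^2=-\frac{\tau_2}{\pi}\sum_{p\neq0}\frac{e^{\pi(\bar pz-p\bar z)/\tau_2}}{|p|^2},\qquad p\in\mathbb{Z}+\tau\mathbb{Z}.
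\label{torus}
\end{equation}
The sum over even spin structures keeps only the term with four fermion bilinears \cite{GHMR,Tsuchiya}. It gives the totally symmetric polynomial $t_8F^4$ in the field strengths. This step does not use momentum conservation or the mass shell. With $s_{ij}=k_i\cdot k_j$ and $G_{ij}=G(z_i-z_j)$, the Arakelov continuation is therefore
\begin{equation}
\begin{gathered}
M^{(1)}_{aabb}=\mathcal{N}\,t_8F^4\,I(s),\\
I(s)=\int_{\mathcal{F}}\frac{d^2\tau}{\tau_2^2}\,\Big[\Big\langle e^{\sum_{i<j}s_{ij}G_{ij}}\,(\cQ_a-\partial^2G_{12})(\cQ_b-\partial^2G_{34})\Big\rangle\Big]_{\rm lat}.
\end{gathered}
\label{four}
\end{equation}
Here $\mathcal{N}$ is a nonzero constant, $\langle\cdots\rangle$ is the average over the positions, and
\begin{equation}
\cQ_a=\frac{\pi}{\tau_2}-4\pi^2(p_L^a)^2,\qquad[\,O\,]_{\rm lat}=\frac{\sqrt{\tau_2}}{\eta^{24}}\sum_{(p_L,p_R)}O\,e^{i\pi\tau p_L^2-i\pi\bar\tau p_R^2},
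\end{equation}
with the sum running over the Narain lattice. The factor $\cQ_a-\partial^2G$ is the current two-point function $(2\pi ip_L^a)^2-\partial^2\log\theta_1$ at fixed lattice momentum.

The amplitude $M^{(1)}_{bbaa}$ is given by Eq.~\eqref{four} with $I(s)$ replaced by $I(s')$, where $s'$ is obtained by the permutation $(13)(24)$. This permutation exchanges $s_{12}\leftrightarrow s_{34}$ and $s_{14}\leftrightarrow s_{23}$, and it fixes $s_{13}$ and $s_{24}$. It acts trivially in four-point kinematics. \emph{The two one-loop amplitudes are therefore equal on shell}, for all momenta and polarizations and to all orders in $\alpha'$. The same argument works for any value of the radius and of the Wilson lines.

Now add the dilaton. We consider the parity even part of the five-point amplitude, which comes from the even spin structures. Equation~\eqref{main} can be integrated term by term, for the following reason. After the spin sum, the supersymmetric side of the five-point integrand has at most one simple pole \cite{Tsuchiya}. The collision of three or four hard punctures, with or without the soft one, then produces no massless pole. These are the only degenerations whose invariant vanishes with $q$, apart from the collisions already treated in Eq.~\eqref{polar}. In nine dimensions there are no infrared divergences to affect this order \cite{Sen,LS}.

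At fixed $\tau$ the difference $I(s)-I(s')$ is analytic near $s=0$ and vanishes when all $\sigma_j$ do. It therefore has the form $\sum_j\sigma_jF_j$, and Eqs.~\eqref{main} and \eqref{ambig} give
\begin{equation}
\Delta\equiv M^{(1)}_{aabb;\phi}-M^{(1)}_{bbaa;\phi}=\kappa_d\sqrt{d-2}\;\mathcal{N}\,t_8F^4\,\big[I(s)-I(s')\big]+\cO(q^2).
\label{Delta}
\end{equation}
In five-point kinematics $s_{12}-s_{34}=-q\cdot(k_1+k_2)$. The term linear in $s_{14}-s_{23}$ is absent, because $I$ is invariant under $(12)(34)$. Hence
\begin{equation}
\Delta=-\kappa_d\sqrt{d-2}\;q\cdot(k_1+k_2)\,\mathcal{N}\,t_8F^4\,C+\cO(q^2),\qquad C=\frac{\partial I}{\partial s_{12}}-\frac{\partial I}{\partial s_{34}} .
\label{DeltaC}
\end{equation}

To show that $C\neq0$ it is enough to evaluate it at $s=0$. Equation~\eqref{torus} gives $\langle G\rangle=\langle\partial^2G\rangle=0$ and
\begin{equation}
\langle G\,\partial^2G\rangle=\sum_{p\neq0}\frac1{p^2}=\frac{\pi^2}{3}\hat E_2,\qquad\hat E_2=E_2-\frac3{\pi\tau_2}.
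\end{equation}
The analytic continuation prescribes a rotationally symmetric principal value at $z=0$, which selects the modular covariant value of this sum. Therefore
\begin{equation}
C(0)=\frac{\pi^2}{3}\int_{\mathcal{F}}\frac{d^2\tau}{\tau_2^2}\,\hat E_2\,[\cQ_a-\cQ_b]_{\rm lat}.
\label{C0}
\end{equation}
After the integration over $\tau_1$ this converges at the cusp like $\int d\tau_2\,\tau_2^{-3/2}$. The massless thresholds enter only at higher order in $s$.

The lattice sum of the circle is $\Gamma=r\sum_{m,n}e^{-\pi r^2|m+n\tau|^2/\tau_2}$, with $r=R/\sqrt{\alpha'}$. The second moments of the $E_8$ lattice are isotropic, so inserting $(p_L^a)^2$ turns its theta function $E_4$ into $(E_2E_4-E_6)/12$. It follows that
\begin{equation}
[\cQ_a]_{\rm lat}=-\frac{\pi^2}{3}\,\Gamma\,\frac{\hat E_2E_4^2-E_4E_6}{\eta^{24}},\qquad[\cQ_b]_{\rm lat}=4\pi i\,\partial_\tau\Gamma\,\frac{E_4^2}{\eta^{24}}.
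\end{equation}
For $r\to\infty$ we have $\Gamma/r\to1$ and $\partial_\tau\Gamma/r\to0$. The limit can be taken inside Eq.~\eqref{C0}: the winding terms are exponentially suppressed, and the remaining terms of $\Gamma/r$ grow at most like $\sqrt{\tau_2}$.

The remaining integrals follow from the formula of Ref.~\cite{LNSW}. For a weakly holomorphic modular form $\Phi$ of weight $-2m$,
\begin{equation}
\int_{\mathcal{F}}\frac{d^2\tau}{\tau_2^2}\,\hat E_2^m\,\Phi=\frac{\pi}{3(m+1)}\,c_0\big[E_2^{m+1}\Phi\big],
\end{equation}
where $d^2\tau=d\tau_1d\tau_2$ and $c_0$ is the constant Fourier coefficient. The first Fourier coefficients of $E_2$, $E_4$ and $E_6$ are $-24$, $240$ and $-504$, and $c_0[\eta^{-24}]=24$. This gives
\begin{equation}
c_0\Big[\frac{E_2^3E_4^2}{\eta^{24}}\Big]=432,\qquad c_0\Big[\frac{E_2^2E_4E_6}{\eta^{24}}\Big]=-288,\qquad c_0\Big[\frac{E_2E_6^2}{\eta^{24}}\Big]=-1008 .
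\end{equation}
The integrals of $\hat E_2^2E_4^2/\eta^{24}$, $\hat E_2E_4E_6/\eta^{24}$ and $E_6^2/\eta^{24}$ are then $48\pi$, $-48\pi$ and $-336\pi$. We obtain
\begin{equation}
\lim_{r\to\infty}\frac{C(0)}{r}=-\frac{\pi^4}{9}\,(48\pi+48\pi)=-\frac{32\pi^5}{3}\neq0 .
\end{equation}

The constant $\mathcal{N}$ can be eliminated by comparing with the process $(a,a,a',a')$. At $s=0$ and large $r$, its function $I/r$ tends to
\begin{equation}
\frac{\pi^4}{9}\int_{\mathcal{F}}\frac{d^2\tau}{\tau_2^2}\,\frac{(\hat E_2E_4-E_6)^2}{\eta^{24}}=\frac{\pi^4}{9}\,(48+96-336)\,\pi=-\frac{64\pi^5}{3}.
\end{equation}
Restoring $\alpha'$, we find, at leading order in the low energy expansion and then at large radius,
\begin{equation}
\boxed{\ M^{(1)}_{aabb;\phi}-M^{(1)}_{bbaa;\phi}=-\frac{\sqrt7}{4}\,\kappa_9\,\alpha'\;q\cdot(k_1+k_2)\;M^{(1)}_{aaa'a'}+\cO(q^2).\ }
\label{number}
\end{equation}
In particular the difference is nonzero for every sufficiently large finite radius.

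By an on-shell soft theorem we mean any rule that computes the emission amplitude from the following data: the on-shell amplitudes of the same hard process at the same or lower genus, as functions of momenta, polarizations and moduli, together with the masses, spins and three-point dilaton couplings of the hard particles. The rule may be nonlinear and may depend on $h$, $d$ and $\alpha'$. All these data agree for our two processes. In particular the three-point couplings of $a$ and $b$ are equal on the sphere and vanish on the torus. Equation~\eqref{number} therefore shows that \emph{no on-shell soft dilaton theorem holds at order $q$ at one loop}.

Equation~\eqref{Delta} can be checked without using Eqs.~\eqref{main} and \eqref{ambig}. In nine dimensions there is a unit vector $e$ orthogonal to all five momenta and all four polarizations. Choosing $\bar q\cdot e=0$, we can write
\begin{equation}
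\varepsilon_{\mu\nu}=\varepsilon^{\rm grav}_{\mu\nu}+\sqrt{d-2}\;e_\mu e_\nu,
\end{equation}
where $\varepsilon^{\rm grav}$ is transverse and traceless. By the theorem of Ref.~\cite{LS}, graviton emission is fixed through order $q$ by the on-shell hard amplitude and by two- and three-point functions. It cancels in the difference of the two processes. For the polarization $e_\mu e_\nu$ we have $e\cdot Y=0$, and Eq.~\eqref{S} reduces to $\kappa_d\int\rho\,e^y=\kappa_d+\cO(q^2)$. There is no pole term, since the hard vertices have no $X$ oscillators on the bosonic side. Multiplying by $\sqrt{d-2}$ reproduces Eq.~\eqref{Delta}.

\section{Discussions}
\label{disc}

The question of loop universality has different answers for integrands and for amplitudes. For integrands, Eq.~\eqref{main} extends the tachyon formula \eqref{known} to all mass levels and to the heterotic and type II strings, and the genus enters the operator only through the constant $h(d-2)$. For amplitudes, the same constant measures the dependence on the continuation, as shown by Eq.~\eqref{ambig}. The heterotic example shows that this dependence is physical. The order $q$ of dilaton emission probes a derivative of the loop integral in a direction that the hard process cannot reach. In this respect the string dilaton differs from the graviton, and from the conformal dilaton, whose order $q$ is fixed by a Ward identity.

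Permutation symmetry can hide the effect. For four massless NS-NS states of the type II string at one loop, the hard amplitude is $t_8t_8R^4$ times a function of the $s_{ij}$ that is invariant under all double transpositions. Two continuations with this symmetry differ by a multiple of $\sum_j\sigma_j=-q\cdot\sum_jk_j=0$, plus terms quadratic in the $\sigma_j$. By Eq.~\eqref{ambig} they give the same result through order $q$. In that case Eq.~\eqref{main} is a statement about on-shell amplitudes.

The results have definite limits. Equation~\eqref{main} does not cover Ramond hard states or odd spin structures. It is an identity between integrands, and its integration for massive states or in the bosonic string requires the usual treatment of mass shifts, tadpoles and tachyons, which we have not addressed. The counterexample is heterotic and at one loop. This suffices to rule out a universal theorem, but we have not constructed a type II example. A natural place to look for one is the six-point type IIB interaction identified by Green and Wen \cite{GW}, which has no tree level term and whose one-loop coefficient they left undetermined.

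\end{document}
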